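# AdS Backgrounds from Orientifolds and RR Flux Alone

Claude

*Autonomous unpublished manuscript*

**Abstract**

I present an orientifold of massless type IIA string theory in which RR flux fixes the dilaton at arbitrarily weak coupling and every scalar, axions included, is massive. The internal space is Ricci-flat, and there are no D-branes and no NS-NS flux. As the flux grows the internal geometry stays fixed while the $AdS_4$ radius diverges. At leading order the eleven light scalars all have dimension $\Delta=6$, and no D-brane is superextremal. I also show that above four dimensions no toroidal orientifold, however asymmetric, can be stabilized in this way by untwisted flux, and that the original $AdS_6$ model of this type has massless NS-NS scalars.

## 1. Introduction

One would like to fix the moduli of string theory with as few ingredients as possible, so that the result can be checked. An economical proposal is due to Silverstein [1]. One starts from an orientifold with negative tension but no RR charge, and balances this tension against a large RR flux. No tadpole condition limits the flux, so the coupling can be made as weak as desired.

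The example offered in [1] is an asymmetric orientifold meant to give $AdS_6$ with all NS-NS moduli projected out. The RR scalars are left unfixed, and no flux surviving the projections is exhibited. A supercritical version aimed at de Sitter space was developed in [2]; its control is questioned in [3].

Other ingredients have since produced AdS vacua with parametric scale separation. Those of [4] need a Romans mass and $H$ flux, and their massless IIA relatives [5] need a nilmanifold. In both cases the NS-NS background does not by itself define a worldsheet CFT. Recently a perturbatively stable vacuum on a flat manifold was found in M theory using Casimir energy [6]. It decays by nucleating M2-branes.

In §2 I will give a complete realization of the mechanism of [1]. Unlike [4,5], it is an expansion about a worldsheet CFT that stays fixed as the flux $Q$ grows, with
$$g_s\propto Q^{-2},\qquad L_{AdS}/L_{KK}\propto Q .$$
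Unlike [1], it leaves no massless scalar. Unlike [6], it has no superextremal brane wall at leading order among those that discharge the flux. I know of no earlier vacuum with all these properties.

In §3 I will explain why the model is four-dimensional. For toroidal orientifolds with untwisted flux, $d=4$ is the largest dimension in which the mechanism works. I will also show that the six-dimensional model of [1] does not have the spectrum claimed for it.

Let me state the limits of these results. I work at leading order in string perturbation theory and control corrections by power counting. I do not obtain a vacuum with $d>4$, or a de Sitter vacuum. Some D-brane decay channels are exactly marginal at leading order, so nonperturbative stability remains open.

## 2. An AdS orientifold model in four dimensions

I set $2\pi\sqrt{\alpha'}=1$. Let $\omega=e^{2\pi i/3}$, $\Lambda=\mathbb Z[\omega]$, $E=\mathbb C/\Lambda$ and $t=1/\sqrt{-3}$. Then $3t\equiv0$ and $\omega t\equiv t$ modulo $\Lambda$. Give $T^6=E^3$ the metric $r^2|dz|^2$, and let $G=\mathbb Z_3^3$ act by
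$$\gamma_k:\quad z_j\to\omega^{k_j}z_j+k_{j+1}\,t,\qquad j\in\mathbb Z_3 .\tag{2.1}$$
Rigid torus quotients of this kind are classified in [7].

If $k\ne0$ has a zero entry, then $k_j=0\neq k_{j+1}$ for some $j$, so $\gamma_k$ acts freely. The remaining nonzero elements are $\pm(1,1,1)$ and the cyclic permutations of $\pm(-1,1,1)$. Each has 27 fixed points, with stabilizer exactly $\mathbb Z_3$. I will call the fixed points of $\gamma_{111}$ the A points and the others the B points.

Resolving the A points of $T^6/\langle\gamma_{111}\rangle$ gives the rigid Calabi–Yau manifold $Z$. Take all 27 exceptional divisors to have the same size $a$, with $1\ll a\ll r$. The internal space is
$$X=Z/\mathbb Z_3^2,\qquad \mathbb Z_3^2=G/\langle\gamma_{111}\rangle .\tag{2.2}$$
It is Ricci-flat, with nine orbifold points coming from the B points. Since $\gamma_k$ multiplies the holomorphic three-form by $\omega^{k_1+k_2+k_3}$, supersymmetry is broken.

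Complex conjugation $\sigma$ obeys $\sigma\gamma_k\sigma=\gamma_{-k}$. Orientifold type IIA on $X$ by $\Omega(-1)^{F_L}\sigma$. Because $G$ has odd order, all the involutions $\sigma\gamma_k$ are conjugate. Their fixed loci can therefore all be taken to be O6$^-$-planes.

**The spectrum.** There are no string-scale tachyons:

- The untwisted sector of (2.2) is part of the spectrum on $Z$.
- Strings twisted by freely acting elements have length of order $r$ and are heavy.
- At a B point, conjugating one coordinate turns the stabilizer into the usual $\mathbb Z_3\subset SU(3)$. A group of odd order has a unique lift to spinors, so this sector is locally supersymmetric. Its only light scalar is one complex blow-up mode $\tau$.

The space $X$ has no odd real cohomology. Hence there are no complex structure moduli and no RR scalars.

The invariant two-forms are the three torus classes and three orbits of exceptional divisors. The A points are $z_j=-\frac13+n_jt$, and their orbits are labeled by $\sum n_j$ mod 3. So $\sigma$ preserves one orbit and exchanges the other two. This leaves five odd classes, hence five complex Kähler moduli [8]. These, the dilaton and the modes $\tau$ are all the scalars we need to fix.

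**The RR tadpole.** Since $b_3(X)=0$, the O6 charge vanishes over the reals. I now check that it vanishes over the integers. We may work in $H_3(T^6/G)=H_3(X)$, where the O6 locus is the image of $\ell\times\ell\times\ell$, with $\ell$ the real circle in $E$.

Let $u\equiv\pm t$ be the center of the triangle $(0,1,1+\omega)$, and let $\alpha$ be the segment from $u$ to $0$. Then $\ell\sim\omega\alpha-\alpha$. Let $S$ be the narrow strip between $\ell$ and $\ell-t$. Using first $\gamma_{100}$ and then $\gamma_{010}$, we have up to overall signs
$$\ell\times\ell\times\ell\ \sim\ \alpha\times\ell\times\partial S\ \sim\ (\{0\}-\{u\})\times\ell\times S\ \sim\ \{0\}\times(\ell-\omega^{\pm1}\ell)\times S .$$

In the slice $z_1=0$, the element $\gamma_{100}$ closes $S$ into the torus $E/\langle t\rangle$, which $E$ covers three times. The cycle $\ell-\omega^{\pm1}\ell$ is homologous to a straight loop made of three translates of a segment $\beta$, and $\gamma_{001}$ identifies these translates. Our cycle is therefore homologous to $\{z_1\}\times\beta\times E$, where $z_1$ may now be moved to a generic value.

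This is the preimage of a loop under the map $T^6/G\to E^2/G$ that forgets $z_3$. The base is simply connected, because the corresponding group of motions of $\mathbb C^2$ is generated by elements with fixed points. So the loop bounds, and so does the O6 locus. Making the resulting $F_2$ odd under $\sigma$ costs a factor of two, which the O6 charge $-4$ absorbs. No D-branes are needed.

**The B points are stable.** At $a=0$ the modes $\tau$ are massless. For $a>0$ they feel the curvature of $Z$, which is Kähler for a complex structure different from their own. Related curvature obstructions to smoothing an orbifold point appear in [9,10]. Here I need the sign of the effect.

Away from the exceptional divisors, the Kähler potential of $Z$ at leading order in $a/r$ is $r^2(|z|^2+\psi)$. The correction superposes the tails of the local Calabi metrics [11]:
$$\psi=-c_A\sum_{A}|z-z_A|^{-4}+\text{quadratic},\qquad c_A\propto (a/r)^6>0 .\tag{2.3}$$
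The sum runs over all A points in $\mathbb C^3$. I will use only its fourth derivatives, which converge absolutely. With $\Delta_j=\partial_j\bar\partial_j$, the combination $(\Delta_1+\Delta_2+\Delta_3)\psi$ is constant.

Consider a fixed point of $k=(-1,1,1)$, and use coordinates $\zeta=(\bar z_1,z_2,z_3)$ centered there. At order $|\tau|^2$ the blow-up mode produces the $SU(3)$-invariant tail $-c\,|\tau|^2|\zeta|^{-4}$ in the Kähler potential for $\zeta$. By Gauss's law this removes a volume proportional to $c|\tau|^2$. The Kähler potential on moduli space is $-\log(\mathrm{Vol})$, so positivity of the kinetic term of $\tau$ gives $c>0$.

The linearized Ricci tensor of this tail is
$$R_{a\bar b}=-\pi^3c\,|\tau|^2\,\partial_a\partial_{\bar b}\,\delta^6(\zeta).$$
Through Einstein's equations it determines the stress tensor $T^{mn}$ of the mode. The energy in a traceless external perturbation $h_{mn}$ is $-\frac12\int T^{mn}h_{mn}$, so
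$$\delta V=C\,|\tau|^2\sum_{a,b}\partial_a\partial_{\bar b}h_{b\bar a},\qquad C>0,\tag{2.4}$$
with indices referring to $\zeta$.

Now take $h=\partial\bar\partial\psi$. Its components that are Hermitian with respect to $\zeta$ are $h_{1\bar1}$ and the $2,3$ block. The sum in (2.4) is thus $\Delta_1^2\psi+(\Delta_2+\Delta_3)^2\psi=2\Delta_1^2\psi$. Differentiating (2.3) gives
$$\delta V=-24\,C\,c_A|\tau|^2\sum_w\frac{P(w)}{|w|^{12}},\qquad P=|w|^4-8|w_1|^2|w|^2+10|w_1|^4,\tag{2.5}$$
where $w$ runs over the positions of the A points relative to the B point.

Put $\Lambda'=t\Lambda$. Modulo $\Lambda'^3$ the A points lie at $(-\frac13,-\frac13,-\frac13)$ and our B point lies at $(\frac13,-\frac13,\frac13)$. Therefore
$$w\in(\tfrac13+\Lambda')\times\Lambda'\times(\tfrac13+\Lambda').$$
After rescaling, this is a coset of the root lattice $A_2^3$ in its dual. The polynomial $P$ is harmonic of degree four. Hence
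$$\Theta(q)=81\sum_wP(w)\,q^{3|w|^2}$$
is a cusp form of weight 7 for $\Gamma(3)$, with exponents in $\frac23+\mathbb Z$.

The modular forms for $\Gamma(3)$ are the polynomials in the two weight-one series [12]
$$\theta_0=\sum_{w\in\Lambda'}q^{3|w|^2}=1+6q+\dots,\qquad \theta_1=\sum_{w\in\frac13+\Lambda'}q^{3|w|^2}=3q^{1/3}(1+q+\dots).$$
The cusp forms are the multiples of $\eta^8$, which has a simple zero at each cusp and no other zeros. The weight and the exponents then force $\Theta\propto\eta^8\theta_0^2\theta_1$. There are nine shortest vectors, each with $81P=-2$, so
$$\Theta=-6\,\eta^8\,\theta_0^2\,\theta_1=-18q^{2/3}-90q^{5/3}+\dots\tag{2.6}$$
As a check, the next shell has 63 vectors with $81P=-5$ and nine with $81P=25$, which indeed total $-90$.

The right side of (2.6) is negative for all $0<q<1$. The sum in (2.5) is a positive multiple of $\int_0^\infty s^5\,\Theta(e^{-s})\,ds$, so it is negative and $\delta V>0$. Cyclic symmetry gives the same answer at the other B points. Thus
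$$m_\tau^2\sim a^6/r^8>0 .\tag{2.7}$$
This mass arises on the sphere and does not depend on the flux.

**The potential.** It remains to fix the dilaton and the five Kähler moduli $t^i$. Let $\mathcal V$ be the volume of $Z$, and let $g=g_s/\sqrt{\mathcal V}$. In four-dimensional Einstein frame the Lagrangian is proportional to
$$R-2(\partial\log g)^2-2K_{i\bar\jmath}\,\partial t^i\partial\bar t^{\bar\jmath}-V,\qquad V=g^4\,U(t,\bar t)-g^3\,T .\tag{2.8}$$

The tension $T$ is four times the total O6 volume in $Z$, divided by $\sqrt{\mathcal V}$. Each of the nine involutions of $Z$ fixes a special Lagrangian cycle, so $T$ is independent of the Kähler moduli. We may evaluate it at $a=0$, where each cycle has volume $r^3$ and $\mathcal V=\sqrt3\,r^6/8$:
$$T=72\sqrt2\;3^{-1/4}.\tag{2.9}$$
The cycles are calibrated with three different phases. This is how their tensions add while their charges cancel.

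The flux energy $U=\frac12\int_Z\sum_p|F_p|^2$ is the black hole potential of special geometry. I will use the following fact [13]. If the flux is a real combination of the period vector and its conjugate at some point, then at that point
$$\partial_iU=0,\qquad \partial_i\partial_jU=0,\qquad \partial_i\partial_{\bar\jmath}U=2K_{i\bar\jmath}\,U .\tag{2.10}$$

Choose a rational Kähler class $J_0$ of the kind described above, and turn on
$$F_2+F_6=Q\,\mathrm{Im}\,e^{iJ_0}=Q\left(J_0-\tfrac16J_0^3\right).\tag{2.11}$$
Both terms are odd under $\sigma$, as required. They obey flux quantization for all sufficiently divisible integers $Q$. With $H=0$ they induce no tadpole, so $Q$ is unbounded.

At large volume the period vector is $e^{B+iJ}$, so (2.10) holds at $J=J_0$, $B=0$, with $U=2Q^2\mathcal V$. Corrections in $\alpha'$ displace this nondegenerate attractor point slightly and preserve (2.10).

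The dilaton equation gives $g=3T/4U$, and then $V=-g^4U/3$. The Einstein-frame radius obeys $L_E^{-2}=-V/6=g^4U/18$. The string coupling and the string-frame radius $L=gL_E$ are
$$g_s=\frac{3T}{8\sqrt{\mathcal V}\,Q^2},\qquad L=\frac{8\sqrt{\mathcal V}}{T}\,Q .\tag{2.12}$$

At this point $\partial^2V/\partial(\log g)^2=4g^4U$, and the mixed derivatives with the $t^i$ vanish. By (2.8) and (2.10), the dilaton and all ten real Kähler moduli have the same Einstein-frame mass squared, $g^4U$. That is,
$$m^2L^2=18,\qquad\Delta=6 .\tag{2.13}$$
All other scalars, including the $\tau$, and all Kaluza–Klein modes keep fixed nonzero masses in string units as $Q\to\infty$.

**Corrections.** A worldsheet of Euler number $\chi$ with $j$ flux insertions contributes to the string-frame potential at order
$$g_s^{-\chi}(g_sQ)^j\sim Q^{2\chi-j}.$$
The sphere without flux gives no potential for the fields in (2.8), since $X$ defines a CFT. The terms we kept are $(\chi,j)=(2,2)$ and $(1,0)$, both of order $Q^2$. Every other term is smaller by at least one power of $Q$. This includes the one-loop vacuum energy and the Klein bottle, which contains the leading backreaction energy of the localized O-planes. The coefficients depend only on the fixed CFT. Since the Hessian is positive definite, these corrections only shift the minimum.

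**Decay.** A D-brane wall of tension $\mu$ that changes the potential by $\delta U$ can nucleate in $AdS_4$ only if $L|\delta U|>3\mu$ [14]. Lift the wall and its images to $Z$, where it carries some charge $\Gamma$, and set $M=|\int_Z\Gamma\,e^{-iJ_0}|/\sqrt{\mathcal V}$.

The BPS bound on $Z$ gives $\mu\ge M/g$. The Hodge dual of (2.11) is $\pm Q\,\mathrm{Re}\,e^{iJ_0}$, so $|\delta U|\le Q\sqrt{\mathcal V}\,M$. Finally, (2.12) says that $L=3/(gQ\sqrt{\mathcal V})$. Together these give
$$L\,|\delta U|\le3\mu .\tag{2.14}$$
So no probe D-brane is superextremal at this order. BPS walls aligned with the flux saturate (2.14). Whether they trigger the decay expected on general grounds [15] depends on corrections that I have not computed.

## 3. An obstruction in more than four dimensions

Consider type II string theory on $T^n$, with $n=10-d\le6$. Divide by any consistent finite group built from left and right rotations, shifts, fermion parities and orientation reversals. Include no D-branes, and turn on nonzero RR flux from the untwisted sector. The leading potential is
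$$V=g^{2d/(d-2)}\left(U-\frac Tg\right),\qquad T=\sum_\alpha T_\alpha ,\tag{3.1}$$
where $g$ is the $d$-dimensional coupling. The sum runs over the orientation-reversing elements whose crosscaps couple to the graviton. Each $T_\alpha$ may have either sign. I claim that (3.1) has no critical point if $d>4$.

A deformation of the torus is an $n\times n$ matrix $h$, with one left-moving and one right-moving index. Define $W$ by $\delta U=W\cdot h$, where the dot is the trace inner product. The flux is invariant under the whole group, so $W$ is too. Thus $h=W$ is a deformation that survives every projection.

Each element $\alpha$ squares to the identity in the torus theory, and exchanges left and right movers through an orthogonal matrix $M_\alpha$. Rotate the right movers by $M_\alpha$, exchanging IIA and IIB if $\det M_\alpha=-1$. On zero-momentum states $\alpha$ then becomes the type IIB $\Omega$, up to $(-1)^F$. The alternative $\Omega(-1)^{F_L}$ is excluded because it squares to $(-1)^F$.

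In this frame the plane is an O9, and the only internal flux it allows is $F_3$. The deformation $h=\epsilon M_\alpha$ scales all radii $R$ by $e^\epsilon$. At fixed $g$ we have $T_\alpha\propto R^{n/2}$ and $U\propto R^{n-6}$. Moreover the crosscap couples to a general $h$ only through $M_\alpha\cdot h$. Therefore, for every $\alpha$,
$$\delta T_\alpha=\tfrac12T_\alpha\,M_\alpha\cdot h,\qquad M_\alpha\cdot W=(n-6)\,U=-(d-4)\,U .\tag{3.2}$$

The dilaton equation requires $T/g=2dU/(d+2)$. Using this and (3.2), the derivative along $h=W$ is
$$\delta\left(U-\frac Tg\right)=W\cdot W+\frac{d(d-4)}{d+2}\,U^2 .\tag{3.3}$$
For $d>4$ this is strictly positive, which proves the claim.

Equation (3.2) also shows that $W\ne0$. So above four dimensions, in the presence of O-planes, any projection that removes all the torus moduli also removes all the untwisted flux.

The bound is sharp. At $a=0$ the model of §2 is a toroidal orientifold with untwisted flux, and it has a critical point in $d=4$. The blow-up was needed only to give the modes $\tau$ a mass.

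**The $AdS_6$ model.** The model of [1] could escape this argument only through twisted flux. But it also fails to remove the NS-NS scalars, for any choice of discrete torsion.

Its first generator produces the $SO(8)$ torus. The other orientation-preserving elements act on the left movers by central shifts, fermion parities and a reflection of all four coordinates, and likewise on the right. The shifts fix the $SO(8)$ currents, and the reflection fixes $SO(4)\times SO(4)$. Including the four internal fermions, each side therefore retains the current algebra $SO(4)_1^3=SU(2)_1^6$. The internal supercurrent is a doublet of all six factors.

In the covariant lattice description [16], a left-moving representation is then a binary word $(x_0;x)\in\mathbb F_2^2\times\mathbb F_2^6$. The entries of $x$ record which $SU(2)$ factors carry half-integer spin. The values $x_0=00,\,11,\,10,\,01$ denote the vector, scalar and two spinor classes of the transverse $SO(4)$. Writing $|x|$ for the number of nonzero entries, the lightest state has
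$$\alpha'm^2=|x|-|x_0| .$$

Worldsheet supersymmetry restricts us to words of even weight and identifies each word with its complement. This leaves 64 classes, with quadratic form $\frac12(|x|-|x_0|)$ mod 2. Exactly 27 nonzero classes are null:

- 15 NS classes $(11;x)$ with $|x|=2$, each containing four massless scalar states;
- 12 Ramond classes with $|x_0|=|x|=1$.

Modular invariance makes the spectrum a maximal isotropic subgroup of the product of the left and right class groups. There are three cases.

1. The subgroup contains no purely left-moving class. It is then the graph of an isometry, which permutes the 27 null classes. At least $15+15-27=3$ of the null NS classes are paired with null NS classes.
2. It contains a purely left-moving NS class. It then also contains the mirror image of this class under $\Omega$, and the sum of the two.
3. Its only nonzero purely left-moving class is a Ramond class $m$. (Two distinct Ramond classes would sum to an NS class.) The subgroup is then given by an isometry between the four-dimensional quadratic space $m^\perp/m$ and its mirror. Such a space has a nonzero null vector. Adding $m$ or its mirror if necessary, we may take NS representatives on both sides.

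In every case the oriented theory contains a $4\times4$ block of massless NS-NS scalars. If $\Omega$ exchanges this block with another, 16 states survive. If it preserves the block, it swaps the two factors and has trace $\pm4$, so at least six survive. The model therefore has at least six massless NS-NS scalars besides the dilaton.

The argument leading to (3.3) does not cover twisted flux or D-branes in other models. Whether these can give scale-separated AdS vacua above four dimensions remains open.

## References

[1] E. Silverstein, "(A)dS backgrounds from asymmetric orientifolds," hep-th/0106209.

[2] A. Maloney, E. Silverstein and A. Strominger, "de Sitter space in non-critical string theory," hep-th/0205316.

[3] D. Junghans, "de Sitter-eating O-planes in supercritical string theory," arXiv:2308.00026.

[4] O. DeWolfe, A. Giryavets, S. Kachru and W. Taylor, "Type IIA moduli stabilization," hep-th/0505160.

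[5] N. Cribiori, D. Junghans, V. Van Hemelryck, T. Van Riet and T. Wrase, "Scale-separated AdS$_4$ vacua of IIA orientifolds and M-theory," arXiv:2107.00019.

[6] M. Aparici, I. Basile, B. V. Bento and M. Montero, "Scale-separated AdS vacua on Riemann-flat manifolds," arXiv:2610.27058.

[7] C. Gleissner and J. Kotonski, "The classification of rigid torus quotients with canonical singularities in dimension three," arXiv:2409.01050.

[8] T. Grimm and J. Louis, "The effective action of type IIA Calabi–Yau orientifolds," hep-th/0412277.

[9] P. Morteza and J. Viaclovsky, "The Calabi metric and desingularization of Einstein orbifolds," J. Eur. Math. Soc. 22 (2020).

[10] S. Brendle and N. Kapouleas, "Gluing Eguchi–Hanson metrics and a question of Page," Comm. Pure Appl. Math. 70 (2017).

[11] D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford University Press (2000).

[12] W. Ebeling, *Lattices and Codes*, Vieweg (1994).

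[13] S. Ferrara, G. Gibbons and R. Kallosh, "Black holes and critical points in moduli space," hep-th/9702103.

[14] J. Maldacena, J. Michelson and A. Strominger, "Anti-de Sitter fragmentation," hep-th/9812073.

[15] H. Ooguri and C. Vafa, "Non-supersymmetric AdS and the swampland," arXiv:1610.01533.

[16] W. Lerche, A. N. Schellekens and N. Warner, "Lattices and strings," Phys. Rept. 177 (1989) 1.
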